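\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lip}{\operatorname{Lip}}

\title{A Short Proof that Ising Models on Expanders\\ Approximate the Curie-Weiss Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bresler and Nagaraj proved that at low temperature the $k$th order moments of the Ising model on a regular $\epsilon$-expander with $n$ nodes match those of the Curie-Weiss model up to average error $O(k(\epsilon+1/n))$. We give a short, self-contained proof that uses no Markov chains. It rests on one estimate, which replaces a spin inside an expectation by a function of the magnetization. The proof also removes the factor $k$, and it applies to every interaction matrix close to the Curie-Weiss matrix in operator norm.
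\end{abstract}

\section{Introduction}

Sparse graphical models are cheaper to store and easier to interpret than dense ones, so it is useful to know when a dense model can be traded for a sparse one. Bresler and Nagaraj~\cite{BN} studied this question for Ising models. Their main result \cite[Theorem~4.4]{BN} says that replacing the complete graph by an expander changes the moments only slightly on average, even at low temperature. We reprove it in the following stronger form.

\begin{theorem}[Informal version of Theorem~\ref{t:main}]
Fix an inverse temperature $\beta>1$. For every $k$, the $k$th order moments of the Curie-Weiss model on $n$ nodes and of the Ising model on a regular $\epsilon$-expander differ on average by at most $C(\beta)(\epsilon+1/n)$.
\end{theorem}

The bound in~\cite{BN} has an extra factor $k$. Its proof compares the two models through the Poisson equation for Glauber dynamics. Since that chain mixes slowly for $\beta>1$, most of the work goes into bounding the solution, using couplings and a mixing theorem of Levin, Luczak and Peres~\cite{LLP}.

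We instead compute the moments of both models directly. Let $m$ be the average spin and let $m_*$ be the positive solution of $s=\tanh\beta s$. For even $k$ we show that
\[
\E[x_{i_1}\cdots x_{i_k}]\;\approx\;\E[(\tanh\beta m)^k]\;\approx\;m_*^k\,.
\]
Both steps come from Lemma~\ref{l:replace}, which exchanges one spin for $\tanh\beta m$. The second step also needs the elementary fact that $m$ is rarely near zero.

\begin{remark}
The ingredients have a history. Identity~\eqref{e:callen} goes back to Callen~\cite{Cal} and Suzuki~\cite{Suz}. Chatterjee~\cite{Cha} used the same conditional means to show that $m\approx\tanh\beta m$ in the Curie-Weiss model, and testing $m-\tanh\beta m$ against functions of $m$ underlies the applications of Stein's method in~\cite{CS,EL}. Exchanging variables one at a time is Lindeberg's device. From~\cite{BN} we keep the Cauchy-Schwarz bound on local fields (their Lemma~5.1) and a weak form of concentration of magnetization (their Lemma~6.1). Everything we use is proved below.
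\end{remark}

Section~\ref{s:prelim} sets up notation, and Section~\ref{s:replace} proves the replacement lemma. Section~\ref{s:results} states the approximation results, which are proved in Sections~\ref{s:ideas} and~\ref{s:proof}. Section~\ref{s:compare} compares the argument with the original one.

Among related works, Deb and Mukherjee~\cite{DM} study fluctuations of the magnetization on approximately regular graphs, and~\cite{DMMY} bounds spin correlations on several families of graphs of growing degree. For the Curie-Weiss model itself, the Hubbard-Stratonovich transformation gives an exact counterpart of our first step (see, for example, \cite[Section~2]{JLT}). We know of no proof of the theorem of~\cite{BN} other than the original.

\section{Preliminaries}\label{s:prelim}

\subsection{Ising Models and Conditional Means}

An \emph{interaction matrix} is a real symmetric $n\times n$ matrix $J$ with zero diagonal. Its Ising model is the measure
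\[
\pi_J(x)=\frac1Z\exp\big(\tfrac12x^{\intercal}Jx\big),\qquad x\in\{-1,1\}^n,
\]
and $\E$ denotes expectation under $\pi_J$. We write $m=\frac1n\sum_ix_i$ for the magnetization and $x_S=\prod_{i\in S}x_i$ for $S\subseteq[n]$, with $x_\emptyset=1$.

Given the other spins, $x_i$ equals $\pm1$ with probabilities proportional to $e^{\pm(Jx)_i}$. Its conditional mean is therefore $t_i:=\tanh((Jx)_i)$, and
\begin{equation}\label{e:callen}
\E[(x_i-t_i)F(x)]=0\qquad\text{whenever $F$ does not depend on $x_i$.}
\end{equation}

\subsection{The Mean-Field Equation}

Fix $\beta>1$ throughout, and let $\tau(s)=\tanh\beta s$. This function is odd, is strictly concave on $[0,\infty)$, and has $\tau'(0)>1>\tau(1)$. Hence its fixed points are $0$ and $\pm m_*$ for some $m_*\in(0,1)$, and
\begin{equation}\label{e:fixed}
\tau(s)>s\ \text{ for }0<s<m_*\,,\qquad \tau'(\pm m_*)<1\,.
\end{equation}

For a Lipschitz function $g:[-1,1]\to\mathbb{R}$, put $\|g\|=\sup|g|+\Lip(g)$. This norm satisfies $\|fg\|\le\|f\|\|g\|$. With $\theta=\tanh\beta<1$, the pointwise powers of $\tau$ satisfy $\|\tau^j\|\le\theta^j+\beta j\theta^{j-1}$, so
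\[
K:=\sum_{j\ge0}\|\tau^j\|
\]
is finite and depends only on $\beta$.

\section{The Replacement Lemma}\label{s:replace}

The cost of replacing the spin $x_i$ by $\tau(m)$ is measured by
\[
\delta_i:=\E\big|(Jx)_i-\beta m\big|+\frac2n\,.
\]

\begin{lemma}\label{l:replace}
For every $S\subseteq[n]$, every $i\notin S$ and every Lipschitz $g:[-1,1]\to\mathbb{R}$,
\[
\big|\E\big[(x_i-\tau(m))\,x_S\,g(m)\big]\big|\le\delta_i\|g\|\,.
\]
\end{lemma}

\begin{proof}
Let $m_i=m-x_i/n\in[-1,1]$. The function $x_Sg(m_i)$ does not depend on $x_i$, so by~\eqref{e:callen} the expectation in the lemma equals
\[
\E\big[(x_i-t_i)\,x_S\,\big(g(m)-g(m_i)\big)\big]+\E\big[(t_i-\tau(m))\,x_S\,g(m)\big]\,.
\]
The first term has absolute value at most $2\Lip(g)/n$. Since $\tanh$ is $1$-Lipschitz, the second has absolute value at most $\sup|g|\cdot\E|(Jx)_i-\beta m|$.
\end{proof}

\section{Expanders and Approximation Results}\label{s:results}

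\subsection{Expander Graphs and the Curie-Weiss Model}

Let $\one$ be the all-ones vector, so that $A=\one\one^{\intercal}-I$ is the adjacency matrix of the complete graph. A $d$-regular graph with adjacency matrix $B$ is an \emph{$\epsilon$-expander} if the eigenvalues of $B$ on $\one^\perp$ lie in $[-\epsilon d,\epsilon d]$. We compare the Curie-Weiss model $\mu=\pi_{\beta A/n}$ with $\nu=\pi_{\beta B/d}$.

An interaction matrix will enter our estimates only through the operator norm
\[
\eta=\eta(J):=\big\|J-\tfrac\beta n\one\one^{\intercal}\big\|_2\,.
\]
For $\mu$, the matrix inside the norm is $-\frac\beta nI$. For $\nu$, it vanishes on $\one$ and agrees with $\frac\beta dB$ on $\one^\perp$. Thus
\begin{equation}\label{e:eta}
\eta\big(\tfrac\beta nA\big)=\tfrac\beta n\,,\qquad \eta\big(\tfrac\beta dB\big)\le\beta\epsilon\,.
\end{equation}
For any $J$ and any $x\in\{-1,1\}^n$, Cauchy-Schwarz gives
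\begin{equation}\label{e:fields}
\sum_{i=1}^n\big|(Jx)_i-\beta m\big|\le\sqrt n\,\big\|\big(J-\tfrac\beta n\one\one^{\intercal}\big)x\big\|_2\le\eta n\,.
\end{equation}
The matrix $J-\frac\beta n\one\one^{\intercal}$ has diagonal entries $-\beta/n$. Together with~\eqref{e:fields}, this shows that
\begin{equation}\label{e:delta}
\frac1n\le\eta\qquad\text{and}\qquad\frac1n\sum_{i=1}^n\delta_i\le3\eta\,.
\end{equation}

\subsection{Main Result on Approximation of Moments}

\begin{theorem}\label{t:main}
For every $\beta>1$ there is a constant $C(\beta)$ such that, for every $d$-regular $\epsilon$-expander on $n$ nodes and every even $k$ with $2\le k\le n$,
\[
\binom nk^{-1}\sum_{\substack{R\subseteq[n]\\|R|=k}}\big|\E_\mu x_R-\E_\nu x_R\big|\le C(\beta)\Big(\epsilon+\frac1n\Big)\,.
\]
\end{theorem}

This contains \cite[Theorem~4.4]{BN}, which gives the bound $kC(\beta)(\epsilon+1/n)$ for $\epsilon<\epsilon_0(\beta)$ and even $k<n$. Odd moments vanish in both models by the symmetry $x\mapsto-x$. We deduce the theorem from a statement about a single model.

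\begin{theorem}\label{t:single}
For every $\beta>1$ there is a constant $C_0(\beta)$ such that, for every $n\times n$ interaction matrix $J$ and every even $k$ with $2\le k\le n$,
\[
\binom nk^{-1}\sum_{\substack{R\subseteq[n]\\|R|=k}}\big|\E x_R-m_*^k\big|\le C_0(\beta)\,\eta(J)\,.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Apply Theorem~\ref{t:single} to $\mu$ and to $\nu$. The triangle inequality and~\eqref{e:eta} give the claim with $C(\beta)=\beta C_0(\beta)$.
\end{proof}

\section{Ideas in Proof of Theorem~\ref{t:single}}\label{s:ideas}

\subsection{Overview}

\begin{description}
\item[Step 1:] Applying Lemma~\ref{l:replace} to each spin of $R$ in turn changes $x_R$ into $\tau(m)^k$.
\item[Step 2:] Averaging the same lemma over $i$ shows that $\E[(m-\tau(m))g(m)]$ is small for Lipschitz $g$. In the spirit of Stein's method, we choose $g$ so that $(s-\tau(s))g(s)=\tau(s)^k-m_*^k$. This equation is solved by division, except at $s=0$.
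\end{description}
The next lemma lets us discard a neighborhood of $s=0$.

\subsection{The Magnetization Avoids Zero}

\begin{lemma}\label{l:zero}
There are constants $b,c>0$, depending only on $\beta$, such that $\pi_J(|m|\le b)\le e^{-cn}$ whenever $\eta\le c$.
\end{lemma}

\begin{proof}
Let $\psi(s)=\log\cosh(\beta s)-\beta s^2/2$. Then $\psi(0)=0$ and $\psi'(s)=\beta(\tau(s)-s)$, so $c:=\psi(m_*)/3$ is positive by~\eqref{e:fixed}. Choose $b\in(0,1)$ with $\beta b^2/2\le c$.

By~\eqref{e:fields}, we have $|x^{\intercal}Jx-\beta nm^2|=|\sum_ix_i((Jx)_i-\beta m)|\le\eta n$. Hence
\[
\sum_{x:\,|m|\le b}e^{x^{\intercal}Jx/2}\le2^ne^{cn+\eta n/2}\,.
\]
On the other hand, $m^2\ge2m_*m-m_*^2$ gives
\[
Z\ge e^{-\eta n/2}\sum_x\exp\Big(\beta m_*\sum_ix_i-\frac{\beta nm_*^2}2\Big)=2^ne^{3cn-\eta n/2}\,.
\]
Dividing, $\pi_J(|m|\le b)\le e^{(\eta-2c)n}\le e^{-cn}$.
\end{proof}

\section{Proof of Theorem~\ref{t:single}}\label{s:proof}

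Take $b$ and $c$ from Lemma~\ref{l:zero}. If $\eta>c$, the average in the theorem is at most $2\le2\eta/c$. So assume that $\eta\le c$.

\medskip\noindent\textbf{Step 1.}
Let $R=\{i_1,\dots,i_k\}$ and $S_j=\{i_{j+1},\dots,i_k\}$, with $S_k=\emptyset$. Apply Lemma~\ref{l:replace} to each term of the telescoping sum
\[
x_R-\tau(m)^k=\sum_{j=1}^k\big(x_{i_j}-\tau(m)\big)\,x_{S_j}\,\tau(m)^{j-1}\,.
\]
This gives $|\E x_R-\E[\tau(m)^k]|\le\sum_{j=1}^k\delta_{i_j}\|\tau^{j-1}\|$. Now average over all ordered $k$-tuples of distinct indices. The set $R$ is then uniform among subsets of size $k$, and each $i_j$ is uniform on $[n]$. By~\eqref{e:delta},
\begin{equation}\label{e:step1}
\binom nk^{-1}\sum_{|R|=k}\big|\E x_R-\E[\tau(m)^k]\big|\le3K\eta\,.
\end{equation}

\medskip\noindent\textbf{Step 2.}
Fix a Lipschitz function $w:[-1,1]\to[0,1]$ with $w(s)=0$ for $|s|\le b/2$ and $w(s)=1$ for $|s|\ge b$. Define
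\[
q(s)=w(s)\,\frac{\tau(s)^2-m_*^2}{s-\tau(s)}\,,\qquad q(0)=0\,.
\]
Apart from $0$, the denominator vanishes only at $\pm m_*$. These zeros are simple by~\eqref{e:fixed}, and the numerator vanishes there too, so the fraction extends analytically across them. Hence $q$ is a Lipschitz function on $[-1,1]$ that depends only on $\beta$. Since $k$ is even, we may set
\[
g=q\sum_{j=0}^{k/2-1}m_*^{k-2-2j}\,\tau^{2j}\,.
\]
Then $\|g\|\le K\|q\|$, and for all $s\in[-1,1]$,
\begin{equation}\label{e:stein}
(s-\tau(s))\,g(s)=w(s)\big(\tau(s)^k-m_*^k\big)\,.
\end{equation}
Using $m=\frac1n\sum_ix_i$, Lemma~\ref{l:replace} with $S=\emptyset$, and~\eqref{e:delta}, we obtain
\[
\big|\E\big[w(m)\big(\tau(m)^k-m_*^k\big)\big]\big|
=\Big|\frac1n\sum_{i=1}^n\E\big[(x_i-\tau(m))\,g(m)\big]\Big|\le3K\|q\|\,\eta\,.
\]
Both $\tau(m)^k$ and $m_*^k$ lie in $[0,1]$, so removing the factor $w(m)$ changes the left side by at most $\pi_J(|m|\le b)$. By Lemma~\ref{l:zero} and~\eqref{e:delta}, this probability is at most $e^{-cn}\le1/(cn)\le\eta/c$. Therefore
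\begin{equation}\label{e:step2}
\big|\E[\tau(m)^k]-m_*^k\big|\le\big(3K\|q\|+1/c\big)\,\eta\,.
\end{equation}
Adding~\eqref{e:step1} and~\eqref{e:step2} proves the theorem with $C_0(\beta)=3K(1+\|q\|)+2/c$. \qed

\section{Comparison to the Original Proof}\label{s:compare}

The Stein equation in~\cite{BN} is a Poisson equation on $\{-1,1\}^n$. To control its solution, that paper passes to the restricted Glauber dynamics and imports an $O(n\log n)$ coupling time from~\cite{LLP}. It then combines a monotone coupling, a supermartingale argument and an escape estimate for a birth-death chain. Here a telescoping sum reduces the problem to one real variable, and the Stein equation~\eqref{e:stein} has an explicit solution, so none of those steps is needed.

Concentration of the magnetization could not replace Step~2. In the Curie-Weiss model $|m|$ fluctuates on the scale $n^{-1/2}$, while the theorem asks for an error of order $1/n$ when $\epsilon$ is that small. Equation~\eqref{e:stein} supplies the required cancellation.

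The two methods extend in different directions. That of~\cite{BN} also handles general Lipschitz functions invariant under $x\mapsto-x$, whereas Step~1 uses the product form of $x_R$. Ours gives a bound uniform in $k$ and identifies the common approximate value $m_*^k$ of the moments.

\end{document}
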